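\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Quantum isometries by averaging]{Quantum isometries of noncommutative cubes and spheres, by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Banica's theorem on the basic noncommutative cubes, their dual spheres, and their quantum isometry groups. All six quantum groups are read off from one operator, which averages over equal monomials. We also correct the statement at $N=2$.
\end{abstract}

\maketitle

\section*{Introduction}

Goswami introduced quantum isometry groups in \cite{gos}, within the theory of compact quantum groups of Woronowicz \cite{wor}. Spheres and group duals were among the first examples to be studied. The usual and half-liberated spheres give $O_N,O_N^*$, by \cite{bgo}, \cite{bhg}, and the duals of $\mathbb Z_2^N,\mathbb Z_2^{*N}$ give $\bar O_N,H_N^+$, by \cite{bbc}, \cite{bsk}.

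Banica connected these two families in \cite{ba1}. He attached to a reflection group $\Gamma$ a sphere $S^{N-1}_\Gamma$, from which the ``cube'' $\widehat\Gamma$ can be recovered. His main result \cite[Theorem 5.3]{ba1} identifies the spheres of the commutative, half-commutative and free reflection groups, and gives the quantum isometry groups of all six spaces:
$$\begin{array}{c|ccc}
\Gamma&\mathbb Z_2^N&\mathbb Z_2^{\circ N}&\mathbb Z_2^{*N}\\[1mm]
\hline
\rule{0pt}{5mm}S^{N-1}_\Gamma&S^{N-1}_{\mathbb R}&S^{N-1}_{\mathbb R,*}&S^{N-1}_{\mathbb R,\infty}\\[1mm]
G^+(S^{N-1}_\Gamma)&O_N&O_N^*&H_N^{[\infty]}\\[1mm]
G^+(\widehat\Gamma)&\bar O_N&H_N^*&H_N^+
\end{array}$$

In \cite{ba1} the spheres are identified through a parametrization theorem for partitions, and two of the quantum groups are quoted from \cite{bgo}. The other four are found by expanding the relations in coordinates and comparing coefficients, with the help of the antipode and of relabellings. The longest of these computations, for $\mathbb Z_2^{\circ N}$, is done in the same way in the later account \cite[Section 9d]{ba2}.

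We prove here the whole theorem from the definitions, without these expansions. Let $P_k$ be the operator on $(\mathbb C^N)^{\otimes k}$ which averages over the words giving the same monomial in the coordinates. A quantum group preserves the relations of degree $k$ exactly when $P_k$ is an intertwiner. After this, only scalar matrices are involved:
\begin{enumerate}
\item For four of the spaces, $P_2$ or $P_3$ is the operator which defines the expected quantum group, up to a scalar and to terms which are always intertwiners.

\item For $S^{N-1}_{\mathbb R,\infty}$, one partial trace of $P_3$ gives the answer.

\item For the dual of $\mathbb Z_2^{\circ N}$, one rotation gives the answer.
\end{enumerate}

The partial trace produces a factor $N-2$, and the entry $H_N^{[\infty]}$ of the table must indeed be replaced by $O_2^*$ at $N=2$. The same computation fills a gap in the proof of \cite[Proposition 5.2]{ba1}. There the inclusion $G\subset H_N^{[\infty]}$ is deduced from the centrality of the squares $u_{ij}^2$, a property which $O_N$ has as well.

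Our tools are standard. Treating homogeneous relations as a subspace of a tensor power goes back to Manin \cite{man}. The averaging criterion is a case of complete reducibility \cite{wor}, and its proof is the antipode argument of Bhowmick and Goswami \cite{bhg}, performed once, on a whole matrix. Partial traces and rotations belong to the calculus of \cite{bsp}, and intertwiners have been applied to related symmetry problems in \cite{bsk}, \cite{gro}, \cite{swe}. Our contribution is the use of $P_k$ for these six spaces, and the two short arguments (2,3).

Sections 1 and 2 introduce the quantum groups and the spaces, and establish the duality. The theorem is proved in section 3. Section 4, which is not needed for the proof, verifies a formula for quantum reflection groups proposed in \cite{ba1}. Statements from \cite{ba1} are numbered as in the arXiv version.

\section{Quantum groups}

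We fix $N\geq1$, and use words $I=i_1\ldots i_k$ in the letters $1,\ldots,N$. A word is \emph{reduced} if adjacent letters are distinct. The words of length $k$ index the standard basis $(e_I)$ of $(\mathbb C^N)^{\otimes k}$. For elements $y_1,\ldots,y_N$ of an algebra we write $y_I=y_{i_1}\cdots y_{i_k}$.

Wang's algebra $C(O_N^+)$ is the universal $C^*$-algebra of an $N\times N$ unitary matrix $u$ with self-adjoint entries \cite{wan}. For any closed quantum subgroup $G\subset O_N^+$, the algebra generated by the coordinates $u_{ij}\in C(G)$ has an antipode, which is the linear antimultiplicative map given by $u_{ij}\to u_{ji}$. We need the following subgroups, from \cite{bbc}, \cite{bcs}, \cite{bsp}:

\begin{definition}
Inside $O_N^+$ we define, by conditions on the entries of $u$:
\begin{enumerate}
\item $O_N$: all entries commute.

\item $\bar O_N$: distinct entries sharing a row or column anticommute, other pairs commute.

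\item $O_N^*$: any three entries satisfy $xyz=zyx$.

\item $H_N^+$: distinct entries sharing a row or column have product $0$.

\item $H_N^{[\infty]}$: condition (4) holds, and the squares of the entries are central.
\end{enumerate}
We also set $H_N^*=H_N^+\cap O_N^*$.
\end{definition}

The matrix $u^{\otimes k}$ has entries $u_{IJ}=u_{i_1j_1}\cdots u_{i_kj_k}$. An \emph{intertwiner} of $G$ is a scalar matrix $T$ with $Tu^{\otimes k}=u^{\otimes l}T$. Intertwiners are stable under linear combinations, products, tensor products and adjoints. Since $u$ is orthogonal, the column vector $\xi=\sum_ae_{aa}$ is always an intertwiner. Consider now the operators
$$Fe_{ab}=e_{ba},\qquad De_{ab}=\delta_{ab}e_{ba},\qquad Le_{abc}=e_{cba},\qquad Ee_{abc}=\delta_{ab}e_{cba}.$$

They encode Definition 1.1, in the following well-known way:

\begin{proposition}
A closed subgroup $G\subset O_N^+$ is contained in $O_N$, $\bar O_N$, $O_N^*$, $H_N^+$, $H_N^{[\infty]}$ if and only if, respectively, $F$, $F-2D$, $L$, $D$, $E$ is an intertwiner of $G$.
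\end{proposition}

\begin{proof}
Each of these operators has the form $Te_J=\lambda(J)e_{\bar J}$, where $\bar J$ is $J$ read backwards. The $(\bar I,J)$ entry of the equation $Tu^{\otimes k}=u^{\otimes k}T$ is then
$$\lambda(I)u_{IJ}=\lambda(J)u_{\bar I\bar J}.$$

For the first four operators these are the conditions (1--4). For $E$ we get
$$\delta_{ij}u_{ia}u_{jb}u_{kc}=\delta_{ab}u_{kc}u_{jb}u_{ia}.$$
When both Kronecker symbols are $1$, this says that the squares are central. When exactly one is $1$, it is equivalent to (4), because $\sum_cu_{kc}^2=1$.
\end{proof}

The operator $E$ is that of the partition $\eta$ used in \cite{ba1} to define $H_N^{[\infty]}$, so the two definitions agree. We will use two further operations:

\begin{lemma}
If $T$ is an intertwiner acting on $(\mathbb C^N)^{\otimes3}$, then the matrices
$$\tau(T)_{ij,ab}=\sum_cT_{ijc,abc},\qquad\rho(T)_{ijk,abc}=T_{jkc,iab},$$
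called its partial trace and its rotation, are intertwiners.
\end{lemma}

\begin{proof}
Both are obtained from $T$ and $\xi$, namely
\begin{align*}
\tau(T)&=(1^{\otimes2}\otimes\xi^*)(T\otimes1)(1^{\otimes2}\otimes\xi),\\
\rho(T)&=(1^{\otimes3}\otimes\xi^*)(1\otimes T\otimes1)(\xi\otimes1^{\otimes3}).\qedhere
\end{align*}
\end{proof}

\section{Cubes and spheres}

The free sphere $S^{N-1}_{\mathbb R,+}$ of \cite{bgo} corresponds to the universal $C^*$-algebra on self-adjoint generators $x_1,\ldots,x_N$ with $\sum_ix_i^2=1$. Its subspaces are defined by adding relations, and to intersect two subspaces is to impose both sets of relations.

By a \emph{reflection group} we mean a group $\Gamma=\langle g_1,\ldots,g_N\rangle$ with quotient maps $\mathbb Z_2^{*N}\to\Gamma\to\mathbb Z_2^N$ respecting the generators. The basic examples are $\mathbb Z_2^N$, $\mathbb Z_2^{*N}$, and the quotient $\mathbb Z_2^{\circ N}$ of $\mathbb Z_2^{*N}$ by the relations $g_ag_bg_c=g_cg_bg_a$. Following \cite{ba1}, we set:

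\begin{definition}
A reflection group $\Gamma$ gives two subspaces of $S^{N-1}_{\mathbb R,+}$:
\begin{enumerate}
\item The cube $\widehat\Gamma$, with algebra $C^*(\Gamma)$ and coordinates $x_i=g_i/\sqrt N$.

\item The sphere $S^{N-1}_\Gamma$, defined by the relations $x_I=x_J$, for all words $I,J$ such that $J$ is a rearrangement of $I$ and $g_I=g_J$.
\end{enumerate}
\end{definition}

In the notation of \cite{ba1}, the rearrangement condition reads $\ker(^I_J)\in P_{vert}$. The duality is the following statement, for which we recall Banica's argument:

\begin{proposition}
We have $\widehat\Gamma=S^{N-1}_\Gamma\cap\widehat{\mathbb Z_2^{*N}}$, and $\widehat{\mathbb Z_2^{*N}}$ is defined by the relations $x_a^2=x_b^2$. In particular, the cube and the sphere determine each other.
\end{proposition}

\begin{proof}
On the free sphere, the relations $x_a^2=x_b^2$ say that each $\sqrt Nx_a$ has square $1$, so they define $\widehat{\mathbb Z_2^{*N}}$. Now let $g_I=g_J$ be any relation of $\Gamma$. Projecting to $\mathbb Z_2^N$ shows that each letter occurs in $I$ and in $J$ with the same parity. By appending words $aa$ to $I$ or to $J$, we get an equivalent relation in which $J$ is a rearrangement of $I$. Thus the relations of $S^{N-1}_\Gamma$, which are homogeneous, present $\Gamma$ as a quotient of $\mathbb Z_2^{*N}$.
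\end{proof}

Next, we determine all the linear relations between monomials of a given degree:

\begin{proposition}
Let $I,J$ have length $k$. On $\widehat\Gamma$ we have $x_I=x_J$ precisely when $g_I=g_J$, and on $S^{N-1}_\Gamma$ precisely when, in addition, $J$ is a rearrangement of $I$. On either space, the distinct monomials of degree $k$ are linearly independent.
\end{proposition}

\begin{proof}
The elements of $\Gamma$ are linearly independent in $C^*(\Gamma)$, which settles the cube. If $t_1,\ldots,t_N$ are the coordinates of the usual sphere, then $x_i\to t_i\otimes g_i$ defines a morphism
$$C(S^{N-1}_\Gamma)\to C(S^{N-1}_{\mathbb R})\otimes C^*(\Gamma),\qquad x_I\to t_I\otimes g_I.$$
A homogeneous polynomial vanishing on the usual sphere is zero. Hence the $t_I$ of degree $k$, with $I$ taken up to rearrangement, are linearly independent, and the result follows.
\end{proof}

The same model gives the twisted form of the duality in \cite{ba1}. Let $c_1,\ldots,c_N$ be pairwise anticommuting self-adjoint unitary matrices. The twisted sphere is defined by $x_I=\pm x_J$, for the same pairs $I,J$ as before, with the sign for which $c_I=\pm c_J$. The map $x_i\to t_i\otimes g_i\otimes c_i$ shows that no other pair of words of equal length is related in this way. So the twisted sphere determines $\Gamma$ too.

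To work with $\mathbb Z_2^{\circ N}$, we let $g_a$ act on $\mathbb Z^N$ by the point reflection $z\to e_a-z$, in the spirit of \cite{bve}. These maps satisfy the defining relations. By evaluating at $0$ we see that
\begin{equation}\label{alt}
g_I\in\mathbb Z_2^{\circ N}\quad\text{determines the vector}\quad e_{i_1}-e_{i_2}+e_{i_3}-\cdots.
\end{equation}

\begin{proposition}
The spheres of $\mathbb Z_2^N,\mathbb Z_2^{\circ N},\mathbb Z_2^{*N}$ are the spaces $S^{N-1}_{\mathbb R},S^{N-1}_{\mathbb R,*},S^{N-1}_{\mathbb R,\infty}$ defined respectively by the relations
$$x_ax_b=x_bx_a,\qquad x_ax_bx_c=x_cx_bx_a,\qquad x_a^2x_b=x_bx_a^2.$$
\end{proposition}

\begin{proof}
These relations are among those of Definition 2.1. Conversely, let $J$ be a rearrangement of $I$ with $g_I=g_J$. We must deduce $x_I=x_J$, and for $\mathbb Z_2^N$ this is immediate.

For $\mathbb Z_2^{\circ N}$, the two words have the same sum $e_{i_1}+e_{i_2}+\cdots$, and by \eqref{alt} the same alternating sum. So $J$ is obtained from $I$ by permuting the odd positions among themselves, and the even positions among themselves. The moves $abc\to cba$ generate these permutations.

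For $\mathbb Z_2^{*N}$, extracting central squares gives $x_I=x_K\prod_ax_a^{2n_a}$, where $K$ is the reduced word of $g_I$. The exponents are determined by $K$ and by the number of occurrences of each letter in $I$, so $x_J$ has the same expression.
\end{proof}

\section{Quantum isometries}

Let $X$ be one of the spaces in Definition 2.1, and $G\subset O_N^+$ a closed subgroup. We set
$$X_i=\sum_ju_{ij}\otimes x_j\in C(G)\otimes C(X).$$

\begin{definition}
We say that $G$ acts on $X$ if $x_i\to X_i$ defines a morphism of $C^*$-algebras. The quantum isometry group $G^+(X)$ is the largest $G\subset O_N^+$ acting on $X$.
\end{definition}

Such a morphism is automatically a coaction. The existence of $G^+(X)$ will be part of our computations. Since $u$ is orthogonal, the $X_i$ are self-adjoint and $\sum_iX_i^2=1$, so only the relations between monomials have to be checked.

Call two words of length $k$ \emph{equivalent} if $x_I=x_J$ on $X$. Let $P_k$ be the operator sending $e_I$ to the average of the $e_J$ over the class of $I$. It is the orthogonal projection onto the vectors which are constant on each class. Everything rests on the following fact:

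\begin{lemma}
We have $X_I=X_J$ for all equivalent words $I,J$ of length $k$ if and only if $P_k$ is an intertwiner of $G$.
\end{lemma}

\begin{proof}
Write $U=u^{\otimes k}$ and $P=P_k$. For a class $C$, let $1_C$ be its indicator vector and $x_C$ its monomial. Then
$$X_I=\sum_C(U1_C)_I\otimes x_C.$$
By Proposition 2.3 the $x_C$ are linearly independent. So our condition says that each vector $U1_C$ is constant on classes, that is, $PUP=UP$. This certainly holds if $P$ commutes with $U$. Conversely, the antipode, applied entrywise, sends $U$ to $U^*$. Thus $PUP=UP$ gives $PU^*P=U^*P$, whose adjoint is $PUP=PU$. Hence $PU=UP$.
\end{proof}

An action therefore makes every $P_k$ an intertwiner. To obtain an action, it suffices to check this in the degrees of a set of defining relations. Four cases follow at once:

\begin{proposition}
The spaces $S^{N-1}_{\mathbb R}$, $S^{N-1}_{\mathbb R,*}$, $\widehat{\mathbb Z_2^N}$, $\widehat{\mathbb Z_2^{*N}}$ have quantum isometry groups $O_N$, $O_N^*$, $\bar O_N$, $H_N^+$.
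\end{proposition}

\begin{proof}
By section 2, each of these spaces is defined by relations of a single degree $k$, and the classes in that degree are as follows:
$$\begin{array}{c|c|c|c}
X&k&\text{classes}&P_k\\[1mm]
\hline
\rule{0pt}{6mm}S^{N-1}_{\mathbb R}&2&\{ab,ba\}&\frac12(1+F)\\[2mm]
S^{N-1}_{\mathbb R,*}&3&\{abc,cba\}&\frac12(1+L)\\[2mm]
\widehat{\mathbb Z_2^N}&2&\{11,\ldots,NN\},\ \{ab,ba\}\text{ for }a\neq b&\frac1N\xi\xi^*+\frac12(1+F-2D)\\[2mm]
\widehat{\mathbb Z_2^{*N}}&2&\{11,\ldots,NN\},\ \{ab\}\text{ for }a\neq b&\frac1N\xi\xi^*+1-D
\end{array}$$
As $1$ and $\xi\xi^*$ are always intertwiners, Lemma 3.2 and Proposition 1.2 give the result.
\end{proof}

For the other two spaces, set $D_1=D\otimes1$ and $D_2=1\otimes D$. Then $Q=(1-D_1)(1-D_2)$ is the projection onto the span of the reduced words of length $3$. Since $E=LD_1$ and $E^*=LD_2$, the reversal of the non-reduced words is given by
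\begin{equation}\label{split}
L(1-Q)=E+E^*-D_1D_2.
\end{equation}

\begin{proposition}
We have $G^+(S^{N-1}_{\mathbb R,\infty})=H_N^{[\infty]}$ for $N\neq2$, and $G^+(S^1_{\mathbb R,\infty})=O_2^*$.
\end{proposition}

\begin{proof}
In degree $3$ each reduced word is alone in its class, and the other classes are the sets $\{aab,baa\}$. So $G$ acts precisely when the following operator is an intertwiner:
$$T=2P_3-1=Q+L(1-Q).$$

This operator permutes the words, and changes the last letter of each word that it moves. Hence $\tau(T)$ is diagonal, and its entry at $ab$ counts the letters $c$ for which $abc$ is fixed. There is one such letter if $a=b$, and there are $N-1$ otherwise. Thus
$$\tau(T)=(N-1)1-(N-2)D.$$

Let $N\neq2$. If $T$ is an intertwiner, then so is $D$, by Lemma 1.3, and so is $E=TD_1$. This gives $G\subset H_N^{[\infty]}$. Conversely, if $G\subset H_N^{[\infty]}$ then $D,E$ are intertwiners, and so is $T$, by \eqref{split}.

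At $N=2$ the reduced words are $121$ and $212$, so $T=L$, and we obtain $O_2^*$.
\end{proof}

The exception is a real one, since $O_2^*$ contains all the rotations of the plane, and $H_2^{[\infty]}$ does not. One space is left:

\begin{proposition}
We have $G^+(\widehat{\mathbb Z_2^{\circ N}})=H_N^*$.
\end{proposition}

\begin{proof}
By Proposition 3.3, $H_N^*=O_N^*\cap H_N^+$ acts on $S^{N-1}_{\mathbb R,*}$ and on $\widehat{\mathbb Z_2^{*N}}$. It therefore acts on their intersection, which is our cube.

Conversely, suppose that $G$ acts. By \eqref{alt}, the classes in degree $2$ are those of $\widehat{\mathbb Z_2^{*N}}$, so $D$ is an intertwiner. For a reduced word $abc$, the vector $e_a-e_b+e_c$ determines $b$ and $\{a,c\}$, and differs from the basis vectors given by non-reduced words. So the class of $abc$ is $\{abc,cba\}$, and $LQ=(2P_3-1)Q$ is an intertwiner.

By the formula in Lemma 1.3, $\rho(LQ)$ sends $e_{abc}$ to $e_{cba}$ if $cab$ is reduced, and to $0$ otherwise. Restricting to $b=c$ gives
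$$\rho(LQ)D_2=E^*-D_1D_2.$$
Thus $E$ is an intertwiner. By \eqref{split}, so is $L=LQ+L(1-Q)$. Hence $G\subset H_N^+\cap O_N^*$.
\end{proof}

We have reached Banica's theorem:

\begin{theorem}
Let $N\geq3$. The cubes and spheres of $\mathbb Z_2^N,\mathbb Z_2^{\circ N},\mathbb Z_2^{*N}$ form the first diagram below, and their quantum isometry groups form the second one:
$$\xymatrix@R=13mm@C=9mm{
S^{N-1}_{\mathbb R}\ar[r]&S^{N-1}_{\mathbb R,*}\ar[r]&S^{N-1}_{\mathbb R,\infty}\\
\widehat{\mathbb Z_2^N}\ar[r]\ar[u]&\widehat{\mathbb Z_2^{\circ N}}\ar[r]\ar[u]&\widehat{\mathbb Z_2^{*N}}\ar[u]}
\qquad\quad
\xymatrix@R=13mm@C=9mm{
O_N\ar@{.}[d]\ar[r]&O_N^*\ar@{.}[r]&H_N^{[\infty]}\ar[d]\\
\bar O_N\ar@{.}[r]&H_N^*\ar[r]\ar[u]&H_N^+}$$
Arrows are inclusions, and along a dotted line there is no inclusion in either direction. The six quantum isometry groups are given by the same formulae at $N=1,2$, except that $G^+(S^1_{\mathbb R,\infty})=O_2^*$.
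\end{theorem}

\begin{proof}
The spaces were found in Propositions 2.2 and 2.4, and the quantum groups in Propositions 3.3--3.5. The inclusions are visible on the defining relations. For the dotted lines, take $N\geq3$ and a real orthogonal matrix $v$ with no zero in its first row.

(1) The matrix $v$ satisfies neither the relations of $\bar O_N$ nor those of $H_N^+$. Hence $O_N\not\subset\bar O_N$ and $O_N^*\not\subset H_N^{[\infty]}$.

(2) With $c_i$ as in section 2, the elements $u_{ij}=v_{ij}c_i\otimes c_j$ satisfy the relations of $\bar O_N$, and $u_{11}u_{12}u_{13}=-u_{13}u_{12}u_{11}\neq0$. Hence $\bar O_N$ lies in neither $O_N$ nor $H_N^*$.

(3) For $\mathbb Z_2^{*N}$, the matrix ${\rm diag}(g_1,\ldots,g_N)$ satisfies the relations of $H_N^{[\infty]}$, and $g_1g_2g_3\neq g_3g_2g_1$. For $\mathbb Z_2^{\circ N}$ it satisfies those of $H_N^*$, and $g_1g_2\neq g_2g_1$ by \eqref{alt}. Hence $H_N^{[\infty]}\not\subset O_N^*$ and $H_N^*\not\subset\bar O_N$.
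\end{proof}

\section{Quantum reflections}

To remove the dotted lines, Banica considers the largest subgroup $H^+(X)\subset H_N^{[\infty]}$ acting on $X$. He suggests in \cite[Section 5]{ba1} that a cube and its sphere then give the same quantum group $H_N^\Gamma$, whenever $\Gamma$ is \emph{uniform}, meaning that all permutations of the generators extend to automorphisms.

We use the description of Raum and Weber \cite{rw2}. For uniform $\Gamma$, the algebra $C^*(\Gamma)\otimes C(S_N)$, with coordinates $g_i\otimes p_{ij}$, where $p_{ij}$ are the coordinates of the permutation matrices, defines a closed subgroup $H_N^\Gamma\subset H_N^{[\infty]}$. When the relations of $\Gamma$ are stable under identification of letters, this is the easy quantum group associated to $\Gamma$. The formula for cubes below is essentially due to Raum and Weber \cite{rw1}. Proposition 2.3 allows us to treat the spheres at the same time.

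\begin{theorem}
For any uniform reflection group $\Gamma$ we have $H^+(S^{N-1}_\Gamma)=H^+(\widehat\Gamma)=H_N^\Gamma$.
\end{theorem}

\begin{proof}
Let $G\subset H_N^{[\infty]}$, and set $\gamma_i=\sum_ju_{ij}$ and $q_{ij}=u_{ij}^2$. By Definition 1.1 and orthogonality, the $\gamma_i$ are self-adjoint unitaries, the $q_{ij}$ are central projections summing to $1$ along rows and columns, and $u_{ij}=u_{ij}^3=\gamma_iq_{ij}$. So $G\subset H_N^\Gamma$ holds precisely when the $\gamma_i$ satisfy the relations of $\Gamma$.

Let $X$ be the cube or the sphere. In an irreducible representation of $C(G)$, the matrix $q$ is that of a permutation $\sigma$, and $X_I$ becomes $\gamma_I\otimes x_{\sigma(I)}$, with $\sigma$ applied to each letter. If $I,J$ are equivalent, then $x_{\sigma(I)}=x_{\sigma(J)}\neq0$, by uniformity and Proposition 2.3. Since irreducible representations separate the elements of $C(G)$, it follows that $G$ acts precisely when $\gamma_I=\gamma_J$ for all equivalent $I,J$. By Proposition 2.2, for either space these relations present $\Gamma$ as a quotient of $\mathbb Z_2^{*N}$.
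\end{proof}

We do not address the stronger conjectures of \cite{ba1}, on the full quantum isometry groups beyond the basic examples, nor the complex extension outlined at the end of that paper.

\end{document}
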